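\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[norelsize,ruled,vlined]{algorithm2e}

\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\one{\mathbf{1}}
\newcommand\CE{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Finding hidden partitions with a single SVD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the algorithm that projects the columns of an adjacency matrix onto its leading singular vectors and then clusters by distances. If the projection is cut off at the noise level, this algorithm recovers a general hidden partition under a separation condition weaker than those Vu obtained with the help of random splitting. We assume nothing about the number of clusters or the spectrum of the probability matrix, and the largest variance of a degree replaces $n$ times the largest variance of an edge. We also show that projecting onto exactly $k$ singular vectors, where $k$ is the number of clusters, can fail under Vu's condition.
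\end{abstract}

\maketitle

\section{The problem and the main result}\label{sec:intro}

A set $X$ of $n$ vertices is divided into unknown clusters $X_1,\dots,X_k$, where $k\ge2$. Distinct vertices $u,v$ are joined independently with a probability $p_{uv}$ that depends only on their clusters. We see the resulting graph and want the clusters. Hidden clique, hidden coloring and hidden bipartition are special cases.

Let $P=(p_{uv})$, with the diagonal filled in so that $P$ is constant on blocks. Let $\hat P$ be the adjacency matrix and $E:=\hat P-P$. Loops may be absent, or present independently with probabilities $p_{uu}$. We write $M_u$ for row $u$ of a matrix $M$, and identify it with column $u$ when $M$ is symmetric. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, and $\one_S$ is the indicator vector of $S$. Put
$$s:=\min_i|X_i|,\qquad \Delta:=\min\|P_u-P_v\|,$$
the second minimum being over $u,v$ in different clusters. We measure the noise by
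$$\sigma^2:=\max_{u\ne v}p_{uv}(1-p_{uv}),\qquad D:=\max_u\sum_{v\ne u}p_{uv}(1-p_{uv})\le\sigma^2n .$$
In our upper bounds, $\sigma$ and $D$ can be replaced by any larger numbers. Throughout, $n$ is sufficiently large, and constants are absolute and not optimized.

As in \cite{Vu}, a placement of the vertices in Euclidean space is \emph{perfect} if, for some $r>0$, distances within clusters are at most $r$ and distances between clusters are at least $4r$. The clusters can then be read off, for instance by deleting the $k-1$ longest edges of a minimum spanning tree. We call this step \emph{Clustering by Distances}.

McSherry \cite{MS} built a perfect representation with a combinatorial projection and asked for something simpler. The obvious candidate, called SVD I in \cite{Vu}, projects the columns of $\hat P$ onto the span of its first $k$ singular vectors. The difficulty is that this subspace depends on the column being projected. Vu avoided the dependence with SVD II, which splits the vertices at random, computes the subspace from one submatrix and projects the columns of another. We quote his theorem from the arXiv version.

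\begin{theorem}[Vu]\label{thm:vu}
There is a constant $C$ with the following property. Suppose that $P$ has rank $k$ and least non-zero singular value $\lambda$, and that $\sigma^2\ge C\log n/n$, $s\ge C\log n$ and $k=o(\sqrt{n/\log n})$. Then SVD II correctly clusters a random subset of $X$ of density $1/4$, with probability $1-o(n^{-1})$, under either of
\begin{itemize}
\item Condition 1. $\Delta\ge C(\sigma\sqrt{n/s}+\sqrt{\log n})$.
\item Condition 2. $\Delta\ge C(\sigma\sqrt{n/s}+\sigma\sqrt{k\log n}+\sigma\sqrt{nk}/\lambda)$.
\end{itemize}
\end{theorem}

The analysis without splitting was left open. Abbe, Fan, Wang and Zhong \cite{AFWZ} obtained the sharp threshold for a spectral method with two symmetric clusters. Building on \cite{MuZ}, Mao and Zhang \cite{MZ} analyzed SVD I for many nearly equal clusters with only two edge densities, losing a factor $\log^6n$ in $\Delta$, and asked about the general model. Entrywise perturbation bounds apply to more general models \cite{BV,LWW}, but they need the relevant singular values to be large or separated. For example, the recovery theorem of Liu, Wang and Wang \cite{LWW} assumes that $\lambda$ is at least of order $\sqrt{kd\log n}$, where $d$ is the largest expected degree. See also \cite{MTVZ} for row-wise bounds on low rank approximations.

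For the general model with growing $k$, the best guarantee we know besides Theorem \ref{thm:vu} is due to Giraud and Verzelen \cite{GV}. They use a semidefinite program, and their condition for exact recovery has the form
\begin{equation}\label{eq:GV}
\Delta\ge C\sqrt{p_{\max}}\,\big(\sqrt{n/s}+\sqrt{\log n}\big),\qquad p_{\max}:=\max p_{uv}.
\end{equation}

We study the following algorithm. Let $\Pi_\tau$ be the orthogonal projection onto the span of the singular vectors of $\hat P$ with singular value at least $\tau$.

\begin{algorithm}[h]
(1) Represent each $u\in X$ by the point $\Pi_\tau\hat P_u$.

(2) Apply \emph{Clustering by Distances} to these points.
\caption{SVD III, with threshold $\tau$}
\end{algorithm}

Choosing the dimension by a threshold is not a new idea; see \cite{Ch} and the essential rank in \cite[Section 4.1]{Vu}. Here is our main result.

\begin{theorem}\label{thm:main}
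There are constants $C_0,C$ such that, with probability at least $1-2n^{-2}$, SVD III produces a perfect representation of $X$, and so finds every cluster, under either of
\begin{itemize}
\item Condition A. $\tau\ge C_0(\sqrt D+\log n)$ and $\Delta\ge C(\tau/\sqrt s+\sigma\sqrt{\log n})$.
\item Condition B. $\tau\ge C_0(\sqrt D+\sqrt{\log n})$ and $\Delta\ge C(\tau/\sqrt s+\sqrt{\log n})$.
\end{itemize}
\end{theorem}

With the least admissible $\tau$, and up to the value of $C$, the two conditions read
\begin{equation}\label{eq:AB}
\Delta\ge C\Big(\sqrt{\frac Ds}+\sigma\sqrt{\log n}+\frac{\log n}{\sqrt s}\Big),
\qquad
\Delta\ge C\Big(\sqrt{\frac Ds}+\sqrt{\log n}\Big).
\end{equation}

\begin{remark}\label{rem:compare}
We compare \eqref{eq:AB} with earlier conditions, ignoring constant factors.
\begin{itemize}
\item Condition 1 implies Condition B. Under the hypotheses of Theorem \ref{thm:vu}, Condition 2 implies Condition A (see the end of Section \ref{sec:proof}). Theorem \ref{thm:main} needs none of the hypotheses on $\sigma$, $s$, $k$ or the rank, and $\lambda$ does not appear in it.

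\item The gain can be a power of $n$. Take equal clusters, each joined with density of order $p\le1/2$ to a bounded number of clusters and with density $O(p/k)$ to the others, and suppose that $\Delta^2=\Theta(p^2s)$. Then $D=O(ps)$, and Condition A asks for $ps\ge C\log n$. Conditions 1 and 2 and \eqref{eq:GV} all ask for at least $ps\ge Ck$.

\item Condition \eqref{eq:GV} implies Condition A unless both $np_{\max}<\log^2n$ and $sp_{\max}<\log n$. In that window we reach \eqref{eq:GV} by adding a correction step (Theorem \ref{thm:corr}).

\item A suitable $\tau$ can be computed from the largest degree of the graph (Section \ref{sec:dim}).

\item We do not address sharp constants, which are known for fixed $k$ \cite{AS}. Nor do we compete with the subgraph counting methods of \cite{CMSW,CGV}, which go below the spectral scale in the two-density model when $k$ exceeds $\sqrt n$.
\end{itemize}
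\end{remark}

Theorem \ref{thm:main} comes from an estimate that requires no block structure. For a symmetric matrix $P$ with entries in $[0,1]$, define
\begin{equation}\label{eq:eta}
\eta(\tau):=\max_u\ \min_{w\in\R^n}\big(\|P_u-Pw\|+\tau\|w\|\big).
\end{equation}
This non-decreasing function is small when every column is close to a combination of columns with small coefficients. Up to a factor $\sqrt2$, the ratio $\eta(\tau)/\tau$ is the square root of the largest ridge leverage score \cite{AM}. In the hidden partition problem, the choice $w=\one_{X_i}/|X_i|$ for $u\in X_i$ gives
\begin{equation}\label{eq:etablock}
\eta(\tau)\le\tau/\sqrt s .
\end{equation}

\begin{theorem}\label{thm:general}
There is a constant $K\ge1$ with the following property. Let $P$ be any symmetric matrix with entries in $[0,1]$, let $t\ge2$, and let $\tau\ge K(\sqrt D+\sqrt{\log n}+t)$. The event $\CE:=\{\|E\|\le\tau/8\}$ has probability at least $1-n^{-3}$. For each vertex $u$, outside a part of $\CE$ of probability at most $e^{-t}$, we have on $\CE$
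\begin{equation}\label{eq:general}
\|\Pi_\theta\hat P_u-P_u\|\le K\big(\eta(\theta)+\sigma\sqrt t\,\big)\qquad\text{for all }\theta\ge\tau .
\end{equation}
If $\sigma\sqrt t$ is replaced by $\sqrt t$ in \eqref{eq:general}, it suffices that $\tau\ge K(\sqrt D+\sqrt{\log n})$.
\end{theorem}

No spectral gap is assumed: $P$ may have many singular values near the threshold.

We now return to SVD I. If $P$ has rank $k$ and $\lambda\ge2\tau$, then on $\CE$ Weyl's inequality shows that $\hat P$ has exactly $k$ singular values of size at least $\tau$. The two algorithms then coincide.

\begin{corollary}\label{cor:svd1}
If $P$ has rank $k$, and Condition A or B holds for some $\tau\le\lambda/2$, then SVD I finds every cluster with probability at least $1-2n^{-2}$.
\end{corollary}

Some extra hypothesis is unavoidable here, because Theorem \ref{thm:vu} is false with SVD I in place of SVD II.

\begin{theorem}\label{thm:counter}
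For infinitely many $n$ there is a hidden partition problem in which $P$ has rank $k$, the numbers $k$, $s$ and $\sigma^{-2}$ are $\Theta(\log^2n)$, and
$$\Delta\ge\tfrac16\sqrt k\;\sigma\sqrt{n/s},\qquad \Delta=n^{1/2-o(1)},$$
but with probability $1-o(1)$ the representation given by SVD I is not perfect and the spanning tree rule returns a wrong partition.
\end{theorem}

Let us see what these results give for some standard subproblems.

\smallskip
\emph{Two densities.} Let the density be $p$ inside clusters and $q\ne p$ between them, and set $\kappa:=\max(p,q)(1-\min(p,q))$.

\begin{corollary}\label{cor:planted}
Suppose that all clusters have size $s$, or that $p>q$ and all sizes lie in $[s,2s]$. There is a constant $C$ such that SVD I finds every cluster with probability at least $1-2n^{-2}$ whenever
\begin{equation}\label{eq:planted}
(p-q)^2s^2\ge C\big(\kappa s\log n+q(1-q)n\big).
\end{equation}
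\end{corollary}

\begin{proof}
We have $P=q\one\one^T+(p-q)\sum_i\one_{X_i}\one_{X_i}^T$. In both cases $P$ has rank $k$, $\lambda\ge|p-q|s$ and $\Delta\ge|p-q|\sqrt s$. Moreover $\sigma^2\le\kappa$ and $D\le2\kappa s+q(1-q)n$. Since $|p-q|\le\kappa$, \eqref{eq:planted} also gives $|p-q|s\ge C\log n$. So Corollary \ref{cor:svd1} applies with Condition A and $\tau=C_0(\sqrt D+\log n)$.
\end{proof}

The previous bound for SVD I \cite{MZ} was $(p-q)^2s^2\ge C(pn\log^{12}n+s\log n)$. For $p>q$, \eqref{eq:planted} is the condition that Chen and Xu \cite{CX} obtained with a semidefinite program.

\smallskip
\emph{Hidden coloring.} Taking $p=0$, we see that SVD I finds a hidden $k$-coloring with equal classes once $q\ge C(k^2+k\log n)/n$. For $q\le0.99$, Condition 2 requires $q\ge Ck^2\log n/n$. (The coloring corollary in the arXiv version of \cite{Vu} has $k^{3/2}$ here, but the inequality displayed before it yields $k^2$.)

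\smallskip
\emph{Hidden bipartition and hidden clique.} For $k=2$ and $q<p\le1/2$, \eqref{eq:planted} becomes $(p-q)^2n\ge Cp\log n$. By \cite{ABH}, the term $\sigma\sqrt{\log n}$ in \eqref{eq:AB} therefore cannot be reduced by more than a constant factor. Replacing $\sqrt{D/s}$ by a term of smaller order would give a polynomial algorithm for hidden cliques of size $o(\sqrt n)$ in $G(n,1/2)$.

\smallskip
Section \ref{sec:lemmas} collects three lemmas, and Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:general}. Section \ref{sec:variants} contains the proof of Theorem \ref{thm:counter}, a result on very small clusters, and the correction step.

\section{Technical lemmas}\label{sec:lemmas}

For a real random variable $Z$, write $|Z|_t:=(\E|Z|^t)^{1/t}$.

\begin{lemma}[Norm of the noise]\label{lem:norm}
There is a constant $C_1$ such that $\|E\|\le C_1(\sqrt D+\sqrt{\log n})$ with probability at least $1-n^{-3}$.
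\end{lemma}

\begin{proof}
Bandeira and van Handel \cite[Corollary 3.12 and Remark 3.13]{BvH} proved the following, with an absolute constant $c$. Let $M$ be a symmetric $n\times n$ matrix with independent centered entries bounded by $1$, whose variances sum to at most $D$ in each row. Then $\P(\|M\|\ge c\sqrt D+x)\le ne^{-x^2/c}$ for $x>0$. Apply this to the off-diagonal part of $E$ with $x=2\sqrt{c\log n}$. The diagonal part has norm at most $1$.
\end{proof}

\begin{lemma}[Random combination of rows]\label{lem:sum}
There is a constant $C_2$ with the following property. Let $\xi_v$ be independent centered real variables with $|\xi_v|\le1$ and variances $\sigma_v^2\le\sigma^2$. Let $Y$ be a fixed complex matrix, and put
$$Z:=\Big\|\sum_v\xi_vY_v\Big\|,\qquad \nu_t:=\Big(\sum_v\sigma_v^2\|Y_v\|^t\Big)^{1/t}.$$
Then, for every $t\ge2$,
\begin{align}
|Z|_t&\le C_2\big(\nu_2+\sigma\sqrt t\,\|Y\|+t\nu_t\big),\label{eq:sumA}\\
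|Z|_t&\le C_2\big(\nu_2+\sqrt t\,\|Y\|\big).\label{eq:sumB}
\end{align}
\end{lemma}

Both bounds are forms of Talagrand's inequalities; the deduction is in the appendix.

The last lemma is deterministic and takes the place of the Davis--Kahan theorem. Expanding an eigenvector in powers of the noise is a known device \cite{EBW}, and such powers also drive \cite{MuZ,MZ}. We expand all the retained eigenvectors at once, and control all the powers through one resolvent.

\begin{lemma}[Leading eigenvectors]\label{lem:expand}
Let $B,W$ be real symmetric matrices with $\|W\|\le\tau/4$. Let the columns of $U$ be an orthonormal basis of the range of $B$. Let the columns of $V$ be orthonormal eigenvectors of $B+W$ whose eigenvalues have absolute value at least $\tau$. Put $Y(z):=(I-zW)^{-1}U$. Then, for every $u$,
$$\|(WV)_u\|\le\frac{5\tau}4\,y_u,\qquad\text{where}\quad y_u:=\frac1{2\pi}\int_0^{2\pi}\big\|Y(2e^{i\phi}/\tau)_u\big\|\,d\phi .$$
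\end{lemma}

\begin{proof}
Write $(B+W)V=V\Lambda$ with $\Lambda$ diagonal, so that $\|\Lambda^{-1}\|\le1/\tau$. The matrix $V-WV\Lambda^{-1}=BV\Lambda^{-1}$ has norm at most $5/4$, and its columns lie in the range of $B$. Hence it equals $UQ$ for some $Q$ with $\|Q\|\le5/4$. Iterating $V=UQ+WV\Lambda^{-1}$ gives the convergent series
$$WV=\sum_{j\ge0}W^{j+1}UQ\Lambda^{-j}.$$
On the circle $|z|=2/\tau$ we have $Y(z)=\sum_{j\ge0}z^jW^jU$, so Cauchy's formula yields $\|(W^jU)_u\|\le(\tau/2)^jy_u$. Therefore
$$\|(WV)_u\|\le\frac54\sum_{j\ge0}(\tau/2)^{j+1}\tau^{-j}y_u=\frac{5\tau}4\,y_u.\qedhere$$
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

We begin with Theorem \ref{thm:general}. Take $K\ge\max(8C_1,32C_2)$. The bound on $\P(\CE)$ then follows from Lemma \ref{lem:norm}. For $\theta\ge\tau$,
\begin{equation}\label{eq:split}
\|\Pi_\theta\hat P_u-P_u\|\le\|\Pi_\theta E_u\|+\|(I-\Pi_\theta)P_u\|.
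\end{equation}

The second term is handled as in \cite{MS,Vu}. On $\CE$,
$$\|(I-\Pi_\theta)P\|\le\|(I-\Pi_\theta)\hat P\|+\|E\|\le2\theta .$$
Writing $P_u=(P_u-Pw)+Pw$ and minimizing over $w$, we get
\begin{equation}\label{eq:bias}
\|(I-\Pi_\theta)P_u\|\le2\eta(\theta).
\end{equation}

The first term is at most $\|\Pi_\tau E_u\|$, and the work lies in bounding this quantity. Let $\eta:=\eta(\tau)$. Split the spectral decomposition of $P$ as $P=B+R$, where $B$ carries the eigenvalues of absolute value greater than $\tau/8$. Then $\|R\|\le\tau/8$. We regard $R$ as part of the noise and set $W:=E+R$, so that $\hat P=B+W$ and $\|W\|\le\tau/4$ on $\CE$. If $B=0$, then $\Pi_\tau=0$ on $\CE$ and we are done. Otherwise, let the columns of $U$ be an orthonormal basis of the range of $B$.

Every vector $x$ satisfies $\|Rx\|\le\|Px\|$ and $\|U^Tx\|\le(8/\tau)\|Px\|$. Apply this to $x=\one_{\{u\}}-w$, where $w$ attains the minimum in \eqref{eq:eta}. Since $\|Rw\|\le\tau\|w\|$ and $\|U^Tw\|\le\|w\|$, we obtain
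\begin{equation}\label{eq:rows}
\|R_u\|\le\eta,\qquad\|U_u\|\le8\eta/\tau\qquad\text{for all }u.
\end{equation}

Let the columns of $V$ be an orthonormal eigenbasis of $\hat P$ for the range of $\Pi_\tau$. By Lemma \ref{lem:expand}, on $\CE$,
\begin{equation}\label{eq:noise}
\|\Pi_\tau E_u\|=\|(EV)_u\|\le\|(WV)_u\|+\|R_u\|\le\frac{5\tau}4\,y_u+\eta .
\end{equation}
The singular vectors of $\hat P$ have now disappeared, and only the resolvent of $W$ remains. We set $Y(z):=0$ outside $\CE$.

\begin{claim}\label{claim}
For every $u$ and every fixed $z$ with $|z|=2/\tau$,
$$\big|\,\|Y(z)_u\|\,\big|_t\le(48\eta+16C_2\sigma\sqrt t)/\tau .$$
\end{claim}

\begin{proof}
We use the Schur complement recursion familiar from local laws for random matrices, and apply it to all principal submatrices simultaneously. This is related to the iterative leave-one-out method of Bhardwaj and Vu \cite{BV}.

For $S\subset X$, let $E[S]$ and $W[S]$ be the principal submatrices on $S$, and let $U[S]$ consist of the rows of $U$ indexed by $S$. Let $\CE_S:=\{\|E[S]\|\le\tau/8\}$. On this event $\|zW[S]\|\le1/2$, so $G^S:=(I-zW[S])^{-1}$ has norm at most $2$. Define $Y^S:=G^SU[S]$ on $\CE_S$, and $Y^S:=0$ elsewhere. Thus $\|Y^S\|\le2$ always, and $Y^X=Y(z)$. It suffices to bound the finite number
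$$m:=\max_{S\subset X}\ \max_{u\in S}\ \big|\,\|Y^S_u\|\,\big|_t .$$

Fix $u\in S$ and put $T:=S\setminus\{u\}$. Note that $\CE_S\subset\CE_T$. On $\CE_S$, take row $u$ and the columns in $T$ of the identity $G^S(I-zW[S])=I$. This gives $G^S_{u,T}=z\,G^S_{uu}W_{u,T}G^T$, where $G^T$ is the resolvent on the set $T$. Consequently
$$Y^S_u=G^S_{uu}\Big(U_u+z\sum_{v\in T}R_{uv}Y^T_v+z\sum_{v\in T}E_{uv}Y^T_v\Big).$$
Here $|G^S_{uu}|\le2$, and the first sum has norm at most $\|R_u\|\,\|Y^T\|\le2\eta$. By \eqref{eq:rows},
\begin{equation}\label{eq:rec}
\|Y^S_u\|\le\frac{24\eta+4Z}{\tau},\qquad Z:=\Big\|\sum_{v\in T}E_{uv}Y^T_v\Big\| .
\end{equation}
This inequality also holds outside $\CE_S$, where its left side vanishes.

The matrix $Y^T$ is a function of $E[T]$, so it is independent of $(E_{uv})_{v\in T}$. Condition on $E[T]$ and apply \eqref{eq:sumA}, with $\sigma_v^2=p_{uv}(1-p_{uv})$. The quantities $\nu_2$ and $\nu_t$ are now random. By Minkowski's inequality in $L^{t/2}$ and the definition of $m$,
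$$|\nu_2|_t^2\le\sum_{v\in T}\sigma_v^2\,\big|\,\|Y^T_v\|\,\big|_t^2\le Dm^2,
\qquad
|\nu_t|_t^t=\sum_{v\in T}\sigma_v^2\,\E\|Y_v^T\|^t\le Dm^t .$$
The weighted inequality of arithmetic and geometric means gives
$$tD^{1/t}=t^{2/t}\cdot t^{1-2/t}(\sqrt D)^{2/t}\le3(t+\sqrt D).$$
Hence
\begin{equation}\label{eq:Z}
|Z|_t\le C_2\big(4(\sqrt D+t)\,m+2\sigma\sqrt t\big).
\end{equation}
Insert this in \eqref{eq:rec} and maximize over $S$ and $u$:
$$m\le\frac{24\eta+8C_2\sigma\sqrt t}{\tau}+\frac{16C_2(\sqrt D+t)}{\tau}\,m .$$
The coefficient of $m$ on the right is at most $1/2$, and the claim follows.
\end{proof}

By Minkowski's integral inequality, $|y_u|_t$ obeys the bound in Claim \ref{claim}. By Markov's inequality, $y_u$ exceeds $e$ times this bound with probability at most $e^{-t}$. Combining this with \eqref{eq:split}, \eqref{eq:bias}, \eqref{eq:noise} and $\eta\le\eta(\theta)$, we obtain \eqref{eq:general} once $K$ is large enough.

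For the last assertion of Theorem \ref{thm:general}, use \eqref{eq:sumB} instead of \eqref{eq:sumA}. Then \eqref{eq:Z} becomes $|Z|_t\le C_2(\sqrt D\,m+2\sqrt t)$, and the term containing $m$ is absorbed as soon as $\tau\ge8C_2\sqrt D$. The rest of the argument is unchanged. This proves Theorem \ref{thm:general}.

\smallskip
To deduce Theorem \ref{thm:main}, take $C_0:=4K$ and $t:=3\log n$, and use the first assertion of Theorem \ref{thm:general} for Condition A and the last one for Condition B. By \eqref{eq:etablock} and the union bound, if $C$ is large, then with probability at least $1-2n^{-2}$ the event $\CE$ holds and
$$\|\Pi_\tau\hat P_u-P_u\|\le\Delta/10\qquad\text{for all }u .$$
Distances within clusters are then at most $\Delta/5$, and distances between clusters are at least $4\Delta/5$. This completes the proof. \qed

\smallskip
It remains to check the assertion in Remark \ref{rem:compare} that Condition 2 implies Condition A under the hypotheses of Theorem \ref{thm:vu}. Only the term $\log n/\sqrt s$ in \eqref{eq:AB} needs attention. It is at most $\sigma\sqrt{n/s}$ if $\sigma\sqrt n\ge\log n$, so assume that $\sigma\sqrt n<\log n$.

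Let the clusters $X_i,X_j$ attain $\Delta$. Since $P$ has rank $k$, the vector $x=\one_{X_i}/|X_i|-\one_{X_j}/|X_j|$ lies in its range. We have $\|Px\|=\Delta$ and $\|x\|\ge n^{-1/2}$, so $\lambda\le\Delta\sqrt n$. Condition 2 then gives $\Delta^2\ge C\sigma$. Each entry of $P$ is within $2\sigma^2$ of $0$ or of $1$. If the columns of $X_i$ and $X_j$ differed by at most $2\sigma^2$ in every coordinate, we would have $\Delta^2\le4\sigma^4n=o(\sigma)$, a contradiction. So they differ by at least $1/2$ on a whole cluster, and $\Delta\sqrt s\ge s/2\ge(C/2)\log n$, as required.

\section{Variants}\label{sec:variants}

\subsection{Dimension and threshold}\label{sec:dim}

The threshold can be read from the graph. Let $d:=\max_u\sum_{v\ne u}p_{uv}\ge D$, and let $\hat d$ be the largest degree. By Bernstein's inequality, $|\sqrt{\hat d}-\sqrt d|=O(\sqrt{\log n})$ with probability at least $1-n^{-2}$. On this event
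$$\hat\tau:=2C_0\big(\sqrt{\hat d}+\log n\big)\in[\tau,3\tau],\qquad\text{where }\tau:=C_0(\sqrt d+\log n).$$
Since \eqref{eq:general} is uniform in $\theta$, SVD III with threshold $\hat\tau$ succeeds with probability at least $1-3n^{-2}$ under the first condition in \eqref{eq:AB}, with $d$ in place of $D$. If all $p_{uv}\le0.99$, then $d\le100D$ and only the constant changes. The only input besides the graph is then $k$, which is used in the spanning tree rule.

In contrast, fixing the dimension at $k$ can let in all of the noise.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $m$ be large, and put $N:=\lceil\exp(2^{m/2})\rceil$ and $p:=8/(2^m-1)$. We use the following $k=2^m+m$ clusters:
\begin{itemize}
\item one cluster $Q$ of size $s=2^{m-2}$;
\item clusters $F_1,\dots,F_m$ of size $N$;
\item a cluster $H_S$ of size $N$ for each non-empty $S\subset\{1,\dots,m\}$.
\end{itemize}
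Join $F_i$ completely to $H_S$ when $i\in S$, and join $Q$ to every $H_S$ with density $p$. Inside each cluster use a density $\epsilon\in(0,n^{-4})$. All other densities are $0$. The $k\times k$ matrix of densities is a fixed matrix plus $\epsilon I$, so we can choose $\epsilon$ to give $P$ rank $k$. With probability $1-o(1)$ no edge appears inside a cluster, and we assume this.

The columns of $P$ for any two clusters differ by $1-o(1)$ on some cluster of size $N$. The pair $H_{\{1\}},H_{\{1,2\}}$ then shows that $\Delta^2=(1+o(1))N$. Also $k=(1+o(1))\log^2n$, $\sigma^2=(8+o(1))/k$ and $\sigma^2n/s=(32+o(1))N/k$. This gives the stated parameters.

The edges meeting $\bigcup F_i$ form a matrix of rank at most $2m$, and those meeting $Q$ form a matrix of rank at most $2s$. Hence $\hat P$ has rank at most $2m+2^{m-1}\le k$, and SVD I leaves every column unchanged.

By Chernoff's bound, with probability $1-o(1)$ each vertex of $Q$ has $(8+o(1))N$ neighbors, and any two vertices of $Q$ have $o(N)$ common neighbors. A vertex of $Q$ has no common neighbor with a vertex of $H_S$, and each vertex of $F_i$ has degree $2^{m-1}N$. So the column of a vertex of $Q$ is at squared distance at least $7N$ from every other column, including those of $Q$. On the other hand, columns from $H_{\{1\}}$ and $H_{\{1,2\}}$ are at squared distance at most $N+s\le2N$. The representation is therefore not perfect. Moreover, if deleting the longest edges of a minimum spanning tree separates these two clusters, it also breaks $Q$ into single vertices.
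\end{proof}

\subsection{Very small clusters}

Theorem \ref{thm:general} remains useful when $s=1$. Consider the model with densities $p>q$ and arbitrary cluster sizes, and take $\sigma^2=\max(p(1-p),q(1-q))$.

\begin{corollary}\label{cor:small}
There is a constant $C$ with the following property. Given $p$ and $q$, one projection $\Pi_\tau$ suffices to find, with probability at least $1-2n^{-2}$, every cluster of size at least
$$C\Big(\frac{\sigma\sqrt n+\log n}{p-q}+\frac{\sigma^2\log n}{(p-q)^2}\Big),$$
whatever the number and sizes of the other clusters.
\end{corollary}

Mukherjee, Peng and Zhang \cite[Theorem 1.2]{MPZ} recover a large cluster in this setting, using splitting and a cleaning phase, when the largest cluster has size at least $C\sqrt{p(1-q)n}\,\log n/(p-q)$ and $\sigma^2=\Omega(\log n/n)$. In their range our bound is smaller by a factor of order at least $\sqrt{\log n}$, and of order at least $\log n$ when $\sigma\sqrt n\ge\log n$.

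\begin{proof}
Let $\tau:=C_0(\sigma\sqrt n+\log n)$, $b:=p-q$ and $s_*:=\tau/b$. We may assume $s_*\le n$. Writing $X(u)$ for the cluster of $u$, we have $P_u=q\one+b\one_{X(u)}$. We show that
$$\eta(\tau)\le3\sqrt{\tau b}=3b\sqrt{s_*}=3\tau/\sqrt{s_*}.$$
If $|X(u)|\ge s_*$, take $w$ as in \eqref{eq:etablock}. Otherwise let $A$ be the union of the clusters of size less than $s_*$. There are two cases.

If $|A|\ge s_*$, take $w=\one_A/|A|$. Then $Pw=q\one+bh$, where $h$ is an average of indicators of clusters inside $A$, so $\|h\|\le\sqrt{s_*}$.

If $|A|<s_*$, there are $l\ge1$ clusters outside $A$. Take $w=a\sum_j\one_{X_j}/|X_j|$, summed over these clusters, with $a=q/(lq+b)\le1/l$. Then $Pw=q\one-ab\one_A$.

In both cases $\|P_u-Pw\|\le2b\sqrt{s_*}$ and $\|w\|\le1/\sqrt{s_*}$, which proves the bound on $\eta(\tau)$.

By Theorem \ref{thm:general} with $t=3\log n$, with probability at least $1-2n^{-2}$ every point $\Pi_\tau\hat P_u$ is within $r:=K(3\sqrt{\tau b}+\sigma\sqrt{3\log n})$ of $P_u$. For each $u$ whose point is farther than $5r$ from $q\one$, output the set of vertices whose points are within $2r$ of it. For such a $u$ we have $b\sqrt{|X(u)|}>4r$, so $\|P_u-P_v\|>4r$ for all $v\notin X(u)$, and the output is exactly $X(u)$. Every cluster with $b\sqrt{|X_i|}>6r$ is output.
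\end{proof}

\subsection{An approximate solution and its correction}

With a smaller $t$, Theorem \ref{thm:general} permits a smaller threshold and places all but an expected fraction $e^{-t}+n^{-3}$ of the vertices close to their columns of $P$. We use this to close the window left in Remark \ref{rem:compare}. The condition below is that of \cite{GV}; the point is that no semidefinite program is needed. The correction is a standard iteration of Lloyd type, as in \cite{AK,LZ}.

\begin{theorem}\label{thm:corr}
There is a constant $C$ with the following property. Suppose that all $p_{uv}\le p$ and that $\Delta\ge C\sqrt p\,(\sqrt{n/s}+\sqrt{\log n})$. Given $p$ and $s$, one projection $\Pi_\tau$ followed by $O(\log n)$ rounds of correction finds every cluster with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Write $L:=\log n$. The constants implicit in $O(\cdot)$ below do not depend on $C$. If $np\ge L^2$, Condition A holds with $\tau=2C_0\sqrt{np}$ and no correction is needed. So assume $np<L^2$. Since $\Delta^2\le np^2$, the hypothesis gives $np\ge L$ and $ps\ge1$. In particular $s\ge n/L^2$. With probability $1-o(1)$, all degrees are at most $2L^2$.

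\emph{Initial labels.} Apply Theorem \ref{thm:general} with $t=\sqrt L$ and $\tau=3K\sqrt{np}$. Put $r:=K(\tau/\sqrt s+\sqrt{pL})$, so that $\Delta\ge13r$ if $C$ is large. Call $u$ \emph{good} if its point is within $r$ of $P_u$. Let $\delta:=e^{-\sqrt L/2}$, which is smaller than any fixed power of $1/L$. By Markov's inequality, with probability $1-o(1)$ we have $\|E\|\le\tau/8\le KL$ and all but $\delta n=o(s)$ vertices are good.

Call a vertex \emph{popular} if at least $s/2$ points lie within $2r$ of its point. Good vertices are popular. The point of a popular vertex is within $2r$ of that of a good one, hence within $3r$ of a column of $P$. So being within distance $6r$ is an equivalence relation on the popular vertices, with one class for each cluster. Put the other vertices in arbitrary classes. We obtain a partition $X_1',\dots,X_k'$ with at most $\delta n$ errors.

\emph{Densities.} Let $\beta_{ij}$ be the value of $P$ on $X_i\times X_j$, and let $\hat\beta_{ij}$ be the average of $\hat P$ over $X_i'\times X_j'$. We have $p|X_i||X_j|\ge n/L^2$. By Bernstein's inequality, with probability $1-o(1)$ the average of $\hat P$ over each $X_i\times X_j$ is $\beta_{ij}+O(pn^{-1/3})$. Passing to $X_i'\times X_j'$ changes the sum by $O(\delta nL^2)=O(\delta L^4p|X_i||X_j|)$, and the number of terms by a factor $1+O(\delta L^2)$. Hence $|\hat\beta_{ij}-\beta_{ij}|\le p/L^2$ for all $i,j$. These estimates are kept fixed from now on.

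\emph{Correction.} Given labels $g:X\to\{1,\dots,k\}$, assign to every $u$ the new label $i$ that minimizes $\sum_v(\hat P_{uv}-\hat\beta_{i,g(v)})^2$. A vertex $u\in X_i$ prefers $i$ to $j$ if
$$F:=\sum_v\big(\hat\beta_{i,g(v)}-\hat\beta_{j,g(v)}\big)\big(2\hat P_{uv}-\hat\beta_{i,g(v)}-\hat\beta_{j,g(v)}\big)>0 .$$
With the true labels and true densities, this sum would be $F^*=\|x\|^2+2\langle x,E_u\rangle$, where $x$ is the difference between the columns of $P$ for $X_i$ and $X_j$. The coordinates of $x$ are at most $p$ in absolute value. So by Bernstein's inequality, with probability $1-o(1)$ we have $|\langle x,E_u\rangle|=O(\|x\|\sqrt{pL}+pL)$ for all $u$ and $j$. As $\|x\|^2\ge\Delta^2\ge C^2pL$, it follows that $F^*\ge C^2pL/2$.

The remaining argument is deterministic. Let $M$ be the set of vertices mislabeled by $g$, suppose that $|M|\le\delta n$, and let $N_u:=\sum_{v\in M}\hat P_{uv}$. Note that $p|M|\le1$. Replacing $\beta$ by $\hat\beta$ changes $F^*$ by $O(pL^{-2}\sum_v(\hat P_{uv}+p))=O(p)$. Replacing the true labels by $g$ changes it by a further $O(p\sum_{v\in M}(\hat P_{uv}+p))=O(p(N_u+1))$.

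For large $C$, a vertex $u$ can therefore receive a wrong label only if $N_u\ge2KL+1$, and then $(E\one_M)_u\ge2KL$. Since $\|E\one_M\|^2\le K^2L^2|M|$, at most $|M|/4$ vertices do so. Each round thus divides the number of errors by at least $4$, and none remain after $\lceil\log n\rceil$ rounds.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:sum}}

We use the moment form of Talagrand's inequality due to Gin\'e, Lata\l a and Zinn \cite[Proposition 3.1]{GLZ}. Let $\zeta_v$ be independent random elements, and let $\mathcal F$ be a countable class of real functions with $\E f(\zeta_v)=0$ for all $f$ and $v$. For $Z=\sup_f|\sum_vf(\zeta_v)|$ and $t\ge1$,
$$|Z|_t\le c\Big(\E Z+\sqrt t\,\Big(\sup_f\sum_v\E f(\zeta_v)^2\Big)^{1/2}+t\,\Big|\max_v\sup_f|f(\zeta_v)|\Big|_t\Big),$$
where $c$ is an absolute constant.

Take $\zeta_v=\xi_vY_v$ and $f(\zeta)=\operatorname{Re}\langle\zeta,x\rangle$, with $x$ ranging over a countable dense set of complex unit vectors. Then $Z$ is the variable in the lemma, and $\E Z\le(\E Z^2)^{1/2}=\nu_2$. Furthermore,
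$$\sum_v\E f(\zeta_v)^2\le\sigma^2\sum_v|\langle Y_v,x\rangle|^2\le\sigma^2\|Y\|^2,
\qquad
\E\max_v\|\zeta_v\|^t\le\sum_v\E|\xi_v|^t\,\|Y_v\|^t\le\nu_t^t,$$
where we used $\E|\xi_v|^t\le\sigma_v^2$. This proves \eqref{eq:sumA}.

For \eqref{eq:sumB}, observe that $Z$ is a convex function of $(\xi_v)$ with Lipschitz constant at most $\|Y\|$, and that each $\xi_v$ lies in $[-1,1]$. Talagrand's concentration inequality \cite{Tal} gives $\P(Z\ge\mu+x)\le4\exp(-x^2/(16\|Y\|^2))$, where $\mu$ is a median of $Z$. Since $\mu\le2\E Z\le2\nu_2$, integrating the tail gives \eqref{eq:sumB}. \qed

\end{document}
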